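\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Conformal boundary extensions at and below\\ Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local uniqueness of future conformal boundary extensions, in dimension at least three, for metrics which need only be continuous at the boundary. Differentiability of the metric is replaced by uniform continuity of the momenta of null geodesics. This condition is conformally invariant, and it is necessary for an extension to be $C^1$-equivalent to one which satisfies it. A single causal curve ending on both boundaries suffices, with no transversality or causality assumption. The result covers Lipschitz metrics and several rougher classes, including null boundaries in double null or Bondi form with unbounded connection coefficients. We deduce existence and uniqueness theorems for maximal extensions.
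\end{abstract}

\section{Introduction}

The boundaries which one attaches to a space-time are often rough. At a weak null singularity~\cite{Luk} the metric is continuous but its derivatives are unbounded. When the gravitational field decays slowly, the same can happen to the rescaled metric at Penrose's conformal boundary~\cite{Penrose}. To speak of tensors at such a boundary, one has to know that its differentiable structure is determined by the space-time.

Chru\'sciel~\cite[Theorem 3.1]{Ch} proved this in dimension $n\ge3$, for two conformal extensions in which the same null geodesic acquires a transversal end point. His argument needs metrics which are $C^{1,1}$, or $C^1$ and polyhomogeneous. For $C^{1,1}$ metrics it yields a Lipschitz transition map. Sbierski~\cite{Sb} treated Lipschitz metrics and arbitrary causal curves, for \emph{isometric} extensions of globally hyperbolic space-times. He also allows one of the two metrics to be merely continuous, if its parallel transport is controlled. Parallel transport is not conformally invariant, and to our knowledge the conformal problem has remained at Chru\'sciel's regularity. Below Lipschitz regularity uniqueness fails in general~\cite{Sb,CS}.

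We show that the question is governed by the momenta of null geodesics. Our main result, Theorem~\ref{Tmain}, concerns two continuous extensions which terminate a common causal curve. If the momenta are uniformly continuous in the first, then the two are locally $C^1$-equivalent exactly when the momenta are uniformly continuous in the second. The boundaries are assumed to be achronal in a strong sense, or else the metrics to be Lipschitz along one timelike direction. We verify the hypotheses for:
\begin{itemize}
\item Lipschitz metrics, where we also find the optimal modulus of continuity, $r\log(1/r)$, of the derivative of the transition map;
\item spacelike and timelike boundaries with bounded tangential derivatives of the metric, and no bound on the transverse derivative;
\item null boundaries in double null or Bondi form, under an integrability condition which allows transverse behaviour such as $t^\alpha$ or $|\log t|^{-\alpha}$ for any $\alpha>0$.
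\end{itemize}
In the last two cases both metrics may be non-Lipschitz, and the result appears to be new even for isometric extensions. We then construct maximal extensions at this regularity.

The use of null geodesics and the gluing in Section~\ref{Smax} come from~\cite{Ch}. Rough boundary charts, anchoring by a causal curve, and the idea of reading off the $C^1$ structure from an invariantly transported object come from~\cite{Sb}. For related work see~\cite{GB} on maximal boundaries built from timelike geodesics, and~\cite{Frances} on smooth Cartan geometries.

\section{Preliminaries}

Throughout, $(M,g)$ is a smooth time-oriented Lorentzian manifold without boundary, of dimension $n\ge3$. Causal curves are locally Lipschitz. Norms, lengths and unit vectors refer to the Euclidean structure of the coordinates in use. We write $B_r$ for the open ball of radius $r$ about $0$, and $\eta$ for the Minkowski metric.

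The \emph{momentum} of an affinely parameterised null geodesic $\sigma$ is the covector $\xi=g(\dot\sigma,\cdot)$. The pair $(\sigma,\xi)$ solves Hamilton's equations for $\frac12g^{ij}\xi_i\xi_j$. Multiplying this Hamiltonian by a positive function only reparameterises the trajectories in its zero set. Hence the momentum depends only on the conformal class, up to a constant factor on each geodesic.

\begin{Definition}\label{Dchart}
Let $B\subset\R^n$ be an open ball about $0$, and let $D\subset B$ be open with $0\in S:=B\cap\partial D$. A \emph{boundary chart} is a diffeomorphism $\chi$ from an open set $O\subset M$ onto $D$ such that:
\begin{enumerate}
\item[(i)] if $x_k\in D$ converges to a point of $S$, then $\chi^{-1}(x_k)$ has no accumulation point in $M$;
\item[(ii)] some smooth metric $G$ conformal to $\chi_*g$ extends continuously, with its time orientation, to a Lorentzian metric on $D\cup S$;
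\item[(iii)] there is an open convex cone $\cC$, containing a past-directed null vector of $G(0)$, such that no past-directed causal curve in $D$ with tangent in $\cC$ ends on $S$.
\end{enumerate}
The chart is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] one can take $\cC=\R^n$;
\item[(b)] for some future timelike vector $T$ of $G(0)$ we have $x-sT\in D$ and $|G(x-sT)-G(x)|\le Cs$, whenever $x\in D$, $s\ge0$ and $x-sT\in B$.
\end{enumerate}
\end{Definition}

\begin{Definition}
A boundary chart has \emph{continuous momenta} if for every $\kappa>0$ there is $L>0$ such that
$$|\xi(s)-\xi(s')|\le\kappa|\xi(s)|$$
on every null geodesic segment in $D$ of length at most $L$. An admissible chart with continuous momenta is called \emph{regular}.
\end{Definition}

All these conditions persist when $B$ is shrunk, and we only require them for some $B$. Nothing is assumed about the conformal factor at $S$. Smoothness of $G$ inside $D$ is no restriction: rescaling to $|\det G|=1$ achieves it, and preserves continuity or Lipschitz continuity up to $S$.

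Condition (iii) says that $S$ is a future boundary. It holds if $D$ is one side of a $C^1$ hypersurface and some future causal vector at $0$ points strictly outwards. Indeed, some past null vector then points strictly inwards, and we take a narrow cone around it. But $S$ need not be differentiable: the interior of a past light cone in Minkowski space-time satisfies (a) at its tip.

After a linear change of coordinates we assume that $G(0)=\eta$, that $\partial_0$ is future-directed, and that $T=\partial_0$ in case (b). We shrink $B$ so that $G$ is close to $\eta$. Causal vectors then satisfy $|v|\le2|v^0|$, which gives:
\begin{equation}\label{diam}
\begin{gathered}
\text{a causal curve in $D$ with both ends in $\overline B_\epsilon$}\\
\text{has length at most $4\epsilon$ and stays in $\overline B_{3\epsilon}$.}
\end{gathered}
\end{equation}
For a regular chart we may therefore assume that $|\xi|$ varies by at most a factor $2$ along each null geodesic in $D$. By (i), the set $\chi^{-1}(D\cap\overline B_\epsilon)$ is closed in $M$ whenever $\overline B_\epsilon\subset B$.

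Since $n\ge3$, the null cone is an irreducible quadric. A non-empty open subset of it thus contains arbitrarily many vectors any $n$ of which are independent, and a quadratic form vanishing on it is a multiple of the metric. Choose two bases $(\ell_i)$, $(\bar\ell_j)$ of unit past null vectors of $\eta$ in $\cC$, with all $2n$ vectors distinct. The sums $\ell_i+\bar\ell_j$ are timelike. Let $\cC_0\subset\cC$ be an open convex cone which contains them and which, after shrinking $B$, consists of past timelike vectors for every $G(x)$. Then
\begin{equation}\label{cone}
x\in D\cup S,\quad w\in\cC_0,\quad x+w\in B\qquad\Longrightarrow\qquad x+w\in D .
\end{equation}
For $x\in D$ this is (iii) applied to a straight segment. For $x\in S$ it follows by approximating $x$, since $\cC_0$ is open.

Fix a unit vector $e\in\cC_0$. By \eqref{cone}, any $x,y\in D$ near $0$ are joined in $D$ by the broken line through $x+C|x-y|e$, if $C$ is large. Its length is $O(|x-y|)$. In particular, maps with bounded derivative on $D$ are Lipschitz near $0$.

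\begin{Proposition}\label{Pzig}
For a regular chart there are $\kappa\in(0,1)$ and $C$ such that, for each small $\delta>0$, some compact set $K\subset D$ has the following property. From each $x\in D\cap B_{\kappa\delta}$ there issue $n$ past-directed null geodesics in $D$ of length $\delta$. From the far end of each of them there issue $n$ more, of length $\delta$, which end in $K$. At each branching point the $n$ outgoing momenta satisfy
\begin{equation}\label{span}
\|P\|\le C\max_i\frac{|P\xi_i|}{|\xi_i|}\qquad\text{for every matrix }P .
\end{equation}
\end{Proposition}

\begin{proof}
Choose $\kappa$ so that the closed $\kappa$-balls about the $\ell_i$ and $\bar\ell_j$ lie in $\cC$, and the closed $3\kappa$-balls about the $\ell_i+\bar\ell_j$ lie in $\cC_0$. We also require that $\kappa$-perturbations of the two bases remain uniformly independent.

Start the first geodesics in null directions close to the $\ell_i$, and the second ones in null directions close to the $\bar\ell_j$. For small $\delta$, continuity of $G$ and of the momenta keeps their unit tangents within $\kappa$ of these vectors. By (iii) they do not reach $S$, so they exist for the required length. They end in the closed balls of radius $3\kappa\delta$ about the points $\delta(\ell_i+\bar\ell_j)$. The union $K$ of these balls lies in $D$ by \eqref{cone}. Uniform independence gives \eqref{span}.
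\end{proof}

We shall also use the classical identity behind Liouville's theorem.

\begin{Proposition}\label{Pliou}
Let $G_0$ be a constant Lorentzian metric, and suppose that $\partial_i\theta_j+\partial_j\theta_i=f(G_0)_{ij}+E_{ij}$ in the sense of distributions. Then the third derivatives of $\theta$ are linear combinations of the second derivatives of $E$, with coefficients depending continuously on $G_0$ alone.
\end{Proposition}

\begin{proof}
The linearised Ricci tensor of the left-hand side vanishes. Hence $(n-2)\partial_i\partial_jf+(G_0)_{ij}\Box f$ is a combination of second derivatives of $E$. Taking the trace, so is $\Box f$, and therefore so is $\partial_i\partial_jf$. Finally, the second derivatives of $\theta$ are combinations of first derivatives of the left-hand side.
\end{proof}

\section{Local uniqueness of conformal boundary extensions}

Objects belonging to a second chart carry a prime.

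\begin{Theorem}\label{Tmain}
Let $\chi:O\to D$ be a regular chart and $\chi':O'\to D'$ an admissible chart of $(M,g)$. Suppose that $\chi\to0$ and $\chi'\to0$ along some future-directed causal curve $\gamma$ in $O\cap O'$. Then the following are equivalent:
\begin{enumerate}
\item $\chi'$ has continuous momenta.
\item The map $\phi=\chi'\circ\chi^{-1}$ is defined at all points of $D$ near $0$. It extends to a homeomorphism between neighbourhoods of $0$ in $D\cup S$ and in $D'\cup S'$, with $\phi(0)=0$, and the derivatives of $\phi$ and $\phi^{-1}$ extend continuously to the boundary.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The restriction $n\ge3$ is needed. The two-dimensional counterexample in~\cite[Remark 3.2]{Ch} uses flat charts, in which momenta are constant.
\end{Remark}

\begin{Remark}\label{Rholder}
No H\"older exponent below one can replace continuity of momenta, even for a transversal null geodesic. The following example is in the spirit of the corner extensions of~\cite{CS}. Let $k\ge2$, and let $\zeta\in C_c^\infty(\R)$ satisfy $\zeta(z)=z$ for $|z|\le1$. On $\{0<t<1\}$, with $t$ decreasing to the future, put
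$$g=2\,dt\,(dv-a\,dt)+|d\theta|^2,\qquad a=k\,t^{k-1}\zeta(v/t^k),\qquad\theta\in\R^{n-2}.$$
We have $|a|\le Ct^{k-1}$, $|\partial_ta|\le C$ and $|\partial_va|\le C/t$. So $g$ is of class $C^{0,1-1/k}$ up to the null boundary $\{t=0\}$, and this chart satisfies (a).

In the region $|v|<t^k$, set $U=t^{k+1}/(k+1)$ and $V=v/t^k$. Then $g=2\,dU\,dV+|d\theta|^2$, so $\{U=0,\,|V|<1\}$ is a second, smooth, boundary. The null geodesic $\{v=0,\,\theta=0\}$ meets both boundaries transversally. However, the curves $\{V=\mathrm{const},\,\theta=0\}$ have distinct end points on the second boundary and a common one on the first.
\end{Remark}

\medskip\noindent\emph{Proof of Theorem~\ref{Tmain}.}
Identify $O$ with $D$, and put $W=O\cap O'$ and $A=d\phi$. The components of a momentum in the two charts are related by
\begin{equation}\label{mom}
\xi'=A^{-T}\xi ,
\end{equation}
where $A^{-T}$ is the inverse transpose. If 2 holds, then $A^{-T}$ is bounded, has bounded inverse, and is uniformly continuous near $0$. This gives 1.

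Assume now 1, so that both charts are regular. We shall bound $A$ by using \eqref{mom} along the geodesics of Proposition~\ref{Pzig}. The first task is to show that these geodesics stay in the second chart.

Fix $\epsilon$ with $\overline B_{4\epsilon}\subset B\cap B'$. Discarding an initial segment, we may assume that $|\chi|<\epsilon$ and $|\chi'|<\epsilon$ on $\gamma$. Let
$$Z'=\{x\in O':|\chi'(x)|\le3\epsilon\},$$
which is closed in $M$.

\begin{Proposition}\label{Pconf}
There is $r>0$ with the following property. Let $\sigma:[0,L]\to D$ be a piecewise smooth path parameterised by arc length, with $L\le r$ and $\sigma(0)\in\gamma\cap B_r$. Suppose that, for some $L_1\in[0,L]$, the part $\sigma|_{[0,L_1]}$ lies in $W\cap\{|\chi'|\le\epsilon\}$ and the part $\sigma|_{[L_1,L]}$ is past-directed causal. Then $\sigma$ lies in $Z'$.
\end{Proposition}

\begin{proof}
Parameterise $\gamma$ by arc length from its initial point $\gamma(0)$. Let $b(s)=\gamma(0)-s\partial_0$ for $0\le s\le s_0$, with $s_0$ so small that $b$ lies in $W\cap\{|\chi|<\epsilon,\ |\chi'|<\epsilon\}$. Let $N\ge5$ be a constant, fixed below. Choose $r$ with $Nr\le s_0$ and $2r<\min|b|$. Then $\sigma$ lies in $B_\epsilon$ and misses $b$.

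Say that $\tau\in[0,L]$ is \emph{reached} if $\sigma([0,\tau])\subset W$ and some future-directed causal curve $c$ in $W$ joins $b(N\tau)$ to $\sigma(\tau)$. Every such $c$ lies in $Z'$. To see this, continue $c$ backwards along $\sigma$ to $\sigma(L_1)$ if $\tau>L_1$, and apply \eqref{diam} in the chart $\chi'$. The value $\tau=0$ is reached along $\gamma$. It suffices to show that every $\tau$ is reached.

\smallskip
\emph{Suppose that $\chi$ satisfies (b).} Write $\sigma(0)=\gamma(s_1)$, so that $s_1\le4\epsilon$. Put $\beta(s)=N\tau e^{-\mu s}$ and consider the curve
$$s\mapsto\gamma(s)-\beta(s)\partial_0,\qquad0\le s\le s_1 .$$
It lies in $D$ by (b). Its tangent $v=\dot\gamma+\mu\beta\partial_0$ satisfies
$$G(v,v)\le C\beta+2\mu\beta\,G(\dot\gamma,\partial_0)\le(C-\mu/2)\beta ,$$
with $C$ as determined by (b). We fix $\mu=2C$, which makes the curve future-directed causal. Continue it by
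$$u\mapsto\sigma(u)-N_1(\tau-u)\partial_0,\qquad0\le u\le\tau,\qquad N_1=Ne^{-\mu s_1}.$$
This also lies in $D$. Since $N_1\ge Ne^{-4\mu\epsilon}$, it is future timelike if we fix $N$ large enough.

We obtain causal curves $c_\tau$ in $D$ from $b(N\tau)$ to $\sigma(\tau)$, which depend continuously on $\tau$, with $c_0\subset\gamma$. Consider the set of $\tau$ such that $c_u\subset W$ for all $u\le\tau$. It is open because $W$ is open. It is closed because these curves lie in the closed set $Z'$. Hence it is $[0,L]$.

\smallskip
\emph{Suppose that $\chi$ satisfies (a).} Let $\tau_k\uparrow\tau$ be reached by curves $c_k$. By \eqref{diam}, a subsequence converges uniformly to a Lipschitz curve $c$ in $D\cup S$. Followed backwards from $\sigma(\tau)$, this curve is causal as long as it lies in $D$, being a limit of causal curves. By (a) it never meets $S$. Thus $c\subset D$, and $c\subset Z'$ because $Z'$ is closed. So $\tau$ is reached.

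It remains to show that if $\tau<L$ is reached, then so is $\tau+u$ for all small $u>0$. This is clear if $\sigma(\tau)$ is in the chronological future of $b(N\tau)$ within $W$. Otherwise the two points are joined by a null geodesic $c:[0,1]\to W$~\cite[Proposition 10.46]{ON}. Let $\xi$ be its momentum, and put
$$V(0)=-N\partial_0,\qquad V(1)=\dot\sigma(\tau^+).$$
Since $G$ is close to $\eta$ and $N\ge5$,
$$\xi(V(0))\ge\tfrac N2|\xi(0)|>2|\xi(0)|\ge|\xi(1)|\ge\xi(V(1)).$$
Extend $V$ smoothly along $c$ so that $\xi(V)$ is an affine function of the parameter $s$. The curves
$$c_u(s)=c(s)+uV(s)+s\big(\sigma(\tau+u)-\sigma(\tau)-uV(1)\big)$$
join $b(N(\tau+u))$ to $\sigma(\tau+u)$. They satisfy
$$g(\dot c_u,\dot c_u)=2u\,\frac{d}{ds}\xi(V)+o(u)$$
uniformly in $s$. For small $u>0$ they are therefore timelike and lie in $W$.
\end{proof}

\begin{Proposition}\label{Plip}
There are $\rho_1>0$ and $\Lambda$ such that $D\cap B_{\rho_1}\subset W$ and $\|A\|,\|A^{-1}\|\le\Lambda$ on this set. The same holds with the charts exchanged.
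\end{Proposition}

\begin{proof}
Choose $r$ as in Proposition~\ref{Pconf} for both orders of the charts. Choose $\delta\le r/3$ and $\kappa$ so that Proposition~\ref{Pzig} applies in both charts, and put $\rho=\frac13\min(\kappa\delta,\epsilon)$. Call a piecewise smooth path in $W$ \emph{short} if it starts at a point of $\gamma$ with $|\chi|,|\chi'|\le\rho$ and has length at most $\rho$ in both charts.

Let $x$ be the end point of a short path. Append to the path two consecutive geodesics from Proposition~\ref{Pzig} for the chart $\chi$. By Proposition~\ref{Pconf} they lie in $W$ and end in $K\cap Z'$. This is a compact subset of $W$ which does not depend on the path.

By \eqref{mom}, the ratio $|A^{-T}\xi|/|\xi|$ changes by at most a factor $4$ along any null geodesic in $W$. Using \eqref{span} twice, we get
$$\|A^{-T}(x)\|\le(4C)^2\max_{K\cap Z'}\|A^{-T}\| .$$
Exchanging the charts bounds $\|A(x)\|$. So there is $\Lambda\ge1$ with $\|A^{\pm1}\|\le\Lambda$ along every short path.

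Now take any path in $D$, of length at most $\rho/(2\Lambda)$, which starts at a point of $\gamma$ with $|\chi|,|\chi'|\le\rho$. Its short initial segments have length at most $\rho/2$ in the chart $\chi'$, and they lie in the closed set $Z'$. By continuity the whole path is short. Every point of $D$ near $0$ is the end of such a path, namely a broken line from a sufficiently late point of $\gamma$.
\end{proof}

Thus $\phi$ and $\phi^{-1}$ are Lipschitz near $0$ and extend continuously to the boundaries. The extensions fix $0$, as one sees along $\gamma$. They are inverse to each other near $0$ by density, and they exchange $S$ and $S'$ by (i). The following proposition completes the proof.

\begin{Proposition}\label{Pcont}
The matrix $A$ has a limit at every $q\in S$ near $0$.
\end{Proposition}

\begin{proof}
Extend $\phi$ from a neighbourhood of $0$ in $D\cup S$ to a Lipschitz map of $\R^n$. Given $\delta_k\to0$, put
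$$\phi_k(x)=\frac{\phi(q+\delta_kx)-\phi(q)}{\delta_k},\qquad A_k(x)=A(q+\delta_kx),$$
the latter being defined on $D_k=\delta_k^{-1}(D\cap B_{\rho_1}-q)$. After passing to a subsequence, $\phi_k\to\phi_\infty$ locally uniformly.

Let $\Gamma$ be the set of all subsequential limits $(x,A_*)$ of sequences $(x_k,A_k(x_k))$ with $x_k\in D_k$. Let $E\subset\R^n$ be its projection. The set $\Gamma$ is closed, and $\|A_*^{\pm1}\|\le\Lambda$ on it. Each $A_*$ is conformal from $G(q)$ to $G'(\phi(q))$. By \eqref{cone}, $E+\cC_0\subset E$. We shall show that $A_*$ is constant on $\Gamma$.

\smallskip
\emph{Step 1: transport.} Let $\Sigma$ be the set of unit past null vectors of $G(q)$ in $\cC$. It is open and non-empty in the sphere of past null directions. Take $(x,A_*)\in\Gamma$, a subsequence $x_k$ which realises it, and $\ell\in\Sigma$.

Let $\sigma_k$ be rescaled null geodesics from $x_k$, parameterised by arc length, with $\dot\sigma_k(0)\to\ell$. By continuity of momenta and (iii), they are eventually defined on any bounded interval $[0,s]$, and $\dot\sigma_k\to\ell$ uniformly there. Normalise their momenta to converge to $\xi=G(q)\ell$. In the chart $\chi'$ these geodesics have length $O(\delta_k)$, so their momenta are asymptotically constant there too. By \eqref{mom},
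\begin{equation}\label{transp}
A_k(\sigma_k(s))^{-T}\xi\longrightarrow A_*^{-T}\xi\qquad\text{locally uniformly in }s\ge0 .
\end{equation}

\smallskip
\emph{Step 2: $A_*$ is determined by $x$ up to scale.} The tangent of $\phi_k\circ\sigma_k$ has length between $1/\Lambda$ and $\Lambda$, and it is a positive multiple of $G'^{-1}\xi'$. So its direction converges to that of $G'(\phi(q))^{-1}A_*^{-T}\xi$. By conformality this is the direction of $A_*\ell$. Hence $\phi_\infty(x+s\ell)-\phi_\infty(x)$ is a positive multiple of $A_*\ell$ for $s>0$.

If also $(x,A_{**})\in\Gamma$, it follows that every $\ell\in\Sigma$ is an eigenvector of $A_*^{-1}A_{**}$ with positive eigenvalue. Since $\Sigma$ contains $n+1$ vectors in general position, this matrix is a positive multiple of the identity. Thus $\hat A(x)=A_*/\|A_*\|$ is a well-defined function on $E$. It is continuous because $\Gamma$ is closed.

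\smallskip
\emph{Step 3: $A_*$ is determined by $x$.} Every subsequential limit of $(\sigma_k(s_k),A_k(\sigma_k(s_k)))$, with $s_k$ bounded, belongs to $\Gamma$. So $A_k/\|A_k\|$, evaluated at $\sigma_k(s)$, converges locally uniformly to $\hat A(x+s\ell)$. Together with \eqref{transp} this gives
$$\|A_k(\sigma_k(s))\|\longrightarrow\frac{|\hat A(x+s\ell)^{-T}\xi|}{|A_*^{-T}\xi|}$$
locally uniformly. Hence $A_k(\sigma_k(s))$ converges locally uniformly to a continuous function of $s$, equal to $A_*$ at $s=0$.

Integrating along $\sigma_k$, we see that $A_*\ell$ is the right derivative of $\phi_\infty(x+s\ell)$ at $s=0$. As $\Sigma$ spans $\R^n$, this determines $A_*$. So $\Gamma$ is the graph of a bounded continuous function $A_\infty$ on $E$.

\smallskip
\emph{Step 4: $A_\infty$ is constant.} Fix a vector $w$, and put $\theta=G(q)A_\infty^{-1}w$. By \eqref{transp}, $\theta(\ell)$ is constant along each ray $x+s\ell$ with $x\in E$ and $\ell\in\Sigma$. On the open cone $x+\cC_0$ we thus have $\ell^i\ell^j\partial_i\theta_j=0$ in distributions, for all $\ell\in\Sigma$. Therefore $\partial_i\theta_j+\partial_j\theta_i$ is proportional to $G(q)$.

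By Proposition~\ref{Pliou}, $\theta$ is a polynomial on this cone. It is bounded, so it is constant there, and by continuity it has the same value at $x$. Any two such cones intersect, so $A_\infty$ is constant on $E$.

\smallskip
Finally, suppose that $A$ had different limits along two sequences $y_k,z_k\to q$. With $\delta_k=\max(|y_k-q|,|z_k-q|)$, both limits would occur in $\Gamma$, a contradiction.
\end{proof}

This proves Theorem~\ref{Tmain}.\hfill$\Box$

\section{Maximal extensions}\label{Smax}

A \emph{regular extension} of $(M,g)$ is a Hausdorff, second countable $C^1$ manifold with boundary $\hat M$, with interior $M$, which carries a continuous Lorentzian metric conformal to $g$. We require each boundary point to be the origin of a chart onto a half-ball $\{t\ge0\}$ whose restriction to $M$ is regular. We write $\hat M\le\hat M'$ if the identity of $M$ extends to a $C^1$ diffeomorphism of $\hat M$ onto an open subset of $\hat M'$. Two extensions are \emph{equivalent} if this map is onto.

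\begin{Proposition}\label{Pend}
The origin $p$ of a regular half-ball chart is the transversal future end point of a null geodesic. Null geodesics with nearby initial data end at boundary points near $p$.
\end{Proposition}

\begin{proof}
By \eqref{cone}, $\ell_1+\bar\ell_1$ points strictly inwards, so one of the two summands, say $\ell$, does. Take past-directed null geodesics of a fixed small length, from points $x_k\to p$, with initial directions tending to $\ell$. By continuity of momenta, $\dot t\ge c>0$ along them. Hence their far ends and final directions subconverge to a null direction at an interior point. The geodesic which it determines is their limit, and it ends transversally at $p$.

Nearby geodesics follow this one until they are close to $p$. From there on, continuity of momenta keeps them uniformly transversal, so they reach the boundary after a short distance.
\end{proof}

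For boundary points $p\in\hat M$ and $p'\in\hat M'$, write $p\sim p'$ if some causal curve in $M$ has both as future end points. By Theorem~\ref{Tmain} and Proposition~\ref{Pend}, this happens exactly when the identity of $M$ extends to a $C^1$ diffeomorphism between neighbourhoods of $p$ and $p'$ which takes $p$ to $p'$. So $\sim$ is an equivalence relation. It never identifies two distinct points of the same extension.

Given a non-empty set $\Xi$ of regular extensions, let $M_\Xi$ be obtained by gluing its members along $M$ and along $\sim$. The next theorem is the low-regularity counterpart of~\cite[Theorem 4.5]{Ch}, with the obstruction expressed by sequences instead of intertwined geodesics.

\begin{Theorem}\label{Tmax}
\begin{enumerate}
\item $M_\Xi$ is a second countable, possibly non-Hausdorff, $C^1$ manifold with boundary. The conformal class of $g$ extends continuously to it.
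\item Some regular extension is larger than or equal to every member of $\Xi$ if and only if the following holds: whenever a sequence in $M$ converges to boundary points $p$, $p'$ of two members of $\Xi$, we have $p\sim p'$. In that case $M_\Xi$ is the smallest such extension.
\end{enumerate}
\end{Theorem}

\begin{Remark}
It is asked in~\cite[Section 6]{Ch} whether the non-Hausdorff gluing carries a conformal structure, and whether it is paracompact. Part 1 answers the first question. We make no claim about the second.
\end{Remark}

\begin{proof}
The members of $\Xi$ are glued along open sets by $C^1$ diffeomorphisms, and each of them injects into $M_\Xi$. Their conformal classes agree on $M$, hence on the overlaps by continuity.

For each boundary chart $U$ of a member of $\Xi$, consider the future null vectors of $M$ whose geodesics end at a boundary point of $U$. Let $V_U$ be the interior of this set in the null bundle. The null bundle is second countable, so countably many sets $V_{U_j}$ cover the union of all the $V_U$. By Proposition~\ref{Pend}, each boundary point $p$ is the end point of a geodesic from this union. That geodesic also ends at a point of some $U_j$, which is then identified with $p$. So $M$ and the $U_j$ cover $M_\Xi$, which proves 1.

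Since $M$ is open and dense, two points of $M_\Xi$ which cannot be separated are limits of one sequence in $M$. Both must be boundary points, because each member of $\Xi$ is Hausdorff. So the condition in 2 says that $M_\Xi$ is Hausdorff. When it holds, a partition of unity gives a continuous metric in the conformal class, and $M_\Xi$ is a regular extension.

Conversely, suppose that $\hat N$ is larger than or equal to every member of $\Xi$. Two boundary points have the same image in $\hat N$ exactly when they are related by $\sim$. So $M_\Xi$ embeds in $\hat N$ as an open subset. In particular it is Hausdorff, and $M_\Xi\le\hat N$.
\end{proof}

\section{Applications}

Along a null geodesic parameterised by arc length, Hamilton's equations give
\begin{equation}\label{ham}
|\dot\xi_k|\le C\,\frac{|\partial_kG^{ij}\xi_i\xi_j|}{|\xi|}.
\end{equation}
Momenta are continuous whenever $\int|\dot\xi|/|\xi|\,ds$ is uniformly small on short segments.

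\subsection{Lipschitz conformal boundaries}

\begin{Theorem}\label{Tlip}
Every boundary chart in which $G$ is Lipschitz is regular. If a future-directed causal curve tends to $0$ in two such charts, then conclusion 2 of Theorem~\ref{Tmain} holds, and near $0$
\begin{equation}\label{loglip}
\|d\phi(x)-d\phi(y)\|\le C|x-y|\log\frac1{|x-y|}.
\end{equation}
This modulus of continuity is optimal.
\end{Theorem}

\begin{proof}
Condition (b) holds for any $T\in-\cC_0$ by \eqref{cone}, and \eqref{ham} gives $|\dot\xi|\le C|\xi|$. So Theorem~\ref{Tmain} applies.

For \eqref{loglip} we average over a cone, as in the stability theory of Liouville's theorem~\cite{Re}. Write $\phi^*G'=\lambda^2G$, where $\lambda^{\pm1}$ are bounded. For a constant vector $w$, put $X=A^{-1}w$ and $\theta=GX$; both are bounded. The Lie derivative $\mathcal L_X(\lambda^2G)=\phi^*(\partial_wG')$ is bounded. Hence
$$\partial_i\theta_j+\partial_j\theta_i=fG_{ij}+O(1),\qquad f=\tfrac2n\partial_kX^k,$$
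where $f$ is found by taking the trace. Fix $x\in D$ and put $G_0=G(x)$. The right-hand side is then $f(G_0)_{ij}+E_{ij}$, with
$$E_{ij}=\tfrac2n\,\partial_k\big(X^k(G-G_0)_{ij}\big)+O(1).$$

Take $\psi\in C_c^\infty(\cC_0)$ with integral one, and set
$$\Theta(x',h)=\int\theta(x'+hz)\psi(z)\,dz .$$
By \eqref{cone}, there are $C_1$ and $h_0$ such that this is defined for $C_1|x'-x|\le h\le h_0$, $h>0$. On the region of integration $G-G_0=O(h)$. So averages of $\partial^2E$ at scale $h$ against a fixed smooth kernel are $O(h^{-2})$.

Each third derivative of $\Theta$ in $(x',h)$ is a sum of averages of $\partial^3\theta$ against $\psi$ times monomials. By Proposition~\ref{Pliou} it is $O(h^{-2})$. Integrating twice from $h=h_0$, we find that the first derivatives of $\Theta$ are $O(\log(1/h))$. With $h=C_1|x-y|$, each of
$$\theta(x)-\Theta(x,h),\qquad\Theta(x,h)-\Theta(y,h),\qquad\Theta(y,h)-\theta(y)$$
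is therefore $O(h\log(1/h))$. This proves the estimate for $A^{-1}$, hence for $A$.

Optimality follows from a local model of the logarithmic ambiguities at spatial infinity~\cite{As}. Let $Y=2x^1x-\eta(x,x)\partial_1$, so that $\mathcal L_Y\eta=4x^1\eta$. The map $\phi(x)=x+Y(x)\log|x|$ preserves $\{x^0<0\}$ near $0$. We have
$$\phi^*\eta=(1+4x^1\log|x|)\,\eta+Q,\qquad Q=O(|x|),\quad\partial Q=O(1).$$
So $G=\phi^*\eta/(1+4x^1\log|x|)$ is Lipschitz, and $\phi$ is conformal from $G$ to $\eta$. But $d\phi(x)-d\phi(0)=dY(x)\log|x|+O(|x|)$, with $dY$ linear and non-zero.
\end{proof}

\begin{Corollary}
Let $\hat M$ and $\hat M'$ be smooth manifolds with boundary, with interior $M$, carrying Lipschitz metrics conformal to $g$. Let a causal curve have future end points $p\in\partial\hat M$ and $p'\in\partial\hat M'$. Suppose that at each of these points some future causal vector points strictly outwards. Then the identity of $M$ extends to a diffeomorphism between neighbourhoods of $p$ and $p'$, of class $C^{1,\alpha}$ for all $\alpha<1$. It is smooth if both metrics are smooth.
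\end{Corollary}

\begin{proof}
Only the last assertion is not contained in Theorem~\ref{Tlip}. By Proposition~\ref{Pend} a null geodesic ends transversally at $p$, and by $C^1$-equivalence it does so at $p'$. For smooth metrics, \cite[Theorem 3.1]{Ch} states that the identity then extends smoothly.
\end{proof}

The hypotheses of the corollary hold whenever a null geodesic meets both boundaries transversally.

Theorem~\ref{Tlip} also applies to the future boundary charts of~\cite{Sb}, in which $S$ is an achronal Lipschitz graph. These satisfy (a), by the push-up property of Lipschitz metrics~\cite{CG}. When $\phi$ is an isometry, the bound on $A$ and the transformation law of the Christoffel symbols give $\phi\in C^{1,1}$. For smooth $g$ and $n\ge3$ this recovers the uniqueness assertion of~\cite[Theorem 1.1]{Sb}, with no need for global hyperbolicity once the charts are given.

\subsection{Spacelike and timelike conformal boundaries}

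In the next two propositions we assume (i) and (ii) of Definition~\ref{Dchart}, with $D=B\cap\{t>0\}$. Let $y=(y^a)$ denote the coordinates other than $t$, and let $p=(\xi_a)$ be the corresponding part of the momentum.

\begin{Proposition}\label{Pnonnull}
The chart is regular in each of the following cases:
\begin{enumerate}
\item $S$ is spacelike, $D$ lies to its past, and $|\partial_yG|\le m(t)$ with $m$ integrable;
\item $S$ is timelike, and $\partial_yG$ is bounded.
\end{enumerate}
\end{Proposition}

\begin{proof}
In case 1, past-directed causal curves near $0$ satisfy $\dot t\ge c>0$ in arc length. This gives (a). In case 2, condition (iii) holds with $\cC=\{dt>0\}$, and (b) holds with $T$ tangent to $S$.

In both cases $G^{tt}\ne0$ near $0$, so the null condition implies $|\xi|\le C|p|$. By \eqref{ham}, $|\dot p|\le C|\partial_yG|\,|p|$. The integral of $|\partial_yG|$ over short segments is uniformly small; in case 1 we use $\dot t\ge c$. So the oscillation of $p$ on a segment of length $L$ is $o(|p|)$, uniformly as $L\to0$.

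The null condition reads
$$(G^{tt}\xi_t+G^{ta}p_a)^2=(G^{ta}p_a)^2-G^{tt}G^{ab}p_ap_b .$$
The right-hand side has oscillation $o(|p|^2)$. If the square of a continuous function on an interval has oscillation $\omega$, then the function has oscillation at most $2\sqrt\omega$. Hence $\xi_t$ has oscillation $o(|p|)$ as well.
\end{proof}

\begin{Theorem}
Among the regular extensions of $(M,g)$ with spacelike boundary there is a greatest one, unique up to equivalence. (Its boundary may be empty.)
\end{Theorem}

\begin{proof}
We check the condition of Theorem~\ref{Tmax}. Let $x_k\in M$ converge to spacelike boundary points $q$ and $q'$ of two extensions, with charts $\chi$ and $\chi'$. In each chart, $t$ grows at a uniform rate along past-directed causal curves.

Fix a small $\epsilon$ and a vector $e\in\cC_0$. Follow the line $\chi(x_k)+se$ until it first leaves $\{|\chi|<\epsilon,\ |\chi'|<\epsilon\}$, at a point $w_k$. This point lies in both charts, by \eqref{cone} and (i). In one of them the segment has length at least $\epsilon/2$, so $t\ge c\epsilon$ at $w_k$ in that chart. Thus the $w_k$ stay in a compact subset of $M$, and a subsequence converges to $\chi^{-1}(s_*e)$ with $s_*>0$.

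The timelike curve $\{\chi^{-1}(se):0<s\le s_*\}$ ends at $q$ and lies in the closed set $\{|\chi'|\le\epsilon\}$. By \eqref{diam} it has finite length in the chart $\chi'$. Since it has no future end point in $M$, it ends at some $q''\in S'$. Then $q\sim q''$, so $x_k\to q''$, and therefore $q''=q'$.
\end{proof}

\subsection{Null conformal boundaries}

Write the coordinates as $(t,v,\theta^A)$, and let $a,b$ range over $v$ and the $\theta^A$.

\begin{Proposition}\label{Pnull}
Suppose that $G^{tv}=1$, that $G^{tt}$ is Lipschitz and vanishes on $S$, and that $D$ lies to the past of $S$. Suppose also that
$$|\partial G^{tA}|^2+|\partial G^{ab}|\le m(t),$$
where $m$ is non-increasing and integrable. Then the chart is regular.
\end{Proposition}

\begin{proof}
Near $0$ there is a continuous null covector field $\nu=dt+O(t)\,dv$. It is non-negative on past-directed causal vectors. So past-directed causal curves satisfy $\dot t\ge-Ct$ in arc length, and cannot reach $S$. This gives (a).

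Along a past-directed null geodesic $\sigma$, the covectors $\xi$ and $\nu$ are both null. Hence $\nu(\dot\sigma)$ is comparable to the square of the angle between the lines which they span. It follows that
$$|p|^2\le C\big(\nu(\dot\sigma)+t^2\big)|\xi|^2\le C'w|\xi|^2,\qquad w:=\dot t+C_1t\ge0,$$
for a suitable $C_1$. Since $\partial G^{tv}=0$, inequality \eqref{ham} yields
$$\frac{|\dot\xi|}{|\xi|}\le C\Big(1+\sqrt m\,\frac{|p|}{|\xi|}+m\,\frac{|p|^2}{|\xi|^2}\Big)\le C'\big(1+m(t)\,w\big).$$
Put $\mathcal M(t)=\int_0^tm$. Then $m(t)w=\frac{d}{ds}\mathcal M(t)+C_1t\,m(t)$. The function $\mathcal M$ is uniformly continuous, and $t\,m(t)\le\mathcal M(t)$ is bounded. So $\int|\dot\xi|/|\xi|\,ds$ is uniformly small on short segments.
\end{proof}

The double null form used at weak null singularities, and the Bondi form used at null infinity (with $t=1/r$), are both conformal to
$$G=-F\,dv^2+2\,dt\,dv+h_{AB}(d\theta^A-U^Adv)(d\theta^B-U^Bdv).$$
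The inverse metric is $2\partial_t(\partial_v+U^A\partial_A)+F\partial_t^2+h^{AB}\partial_A\partial_B$. So Proposition~\ref{Pnull} applies if $F$ is Lipschitz and vanishes at $t=0$, and
$$|\partial h|+|\partial U|^2\le m(t).$$
For instance, $h$ may contain terms $t^\alpha h_1$ or $|\log t|^{-\alpha}h_1$, with $h_1$ smooth and any $\alpha>0$.

By Theorem~\ref{Tmain}, two such boundaries which terminate a common causal curve have the same $C^1$ structure near its end. The same is true of one such boundary and any Lipschitz one. The inequivalent continuous extensions constructed in~\cite{CS} show that some hypothesis on the second extension is needed. The example of Remark~\ref{Rholder} shows that Proposition~\ref{Pnull} fails for $m(t)=C/t$.

\subsection{Simple space-times}

The uniqueness theorem of~\cite{Ch} for asymptotically simple space-times extends to all of the above classes.

\begin{Theorem}
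Suppose that every future inextendible null geodesic of $(M,g)$ has an end point in a regular extension $\hat M$. Then $\hat M'\le\hat M$ for every regular extension $\hat M'$. In particular, $\hat M$ is unique up to equivalence.
\end{Theorem}

\begin{proof}
By Proposition~\ref{Pend}, every $p'\in\partial\hat M'$ is the end point of a future inextendible null geodesic of $M$. This geodesic also ends at some $p\in\partial\hat M$, so $p'\sim p$. Hence gluing $\hat M'$ to $\hat M$ adds no points, and $\hat M'\le\hat M$.
\end{proof}

\end{document}
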